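\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{PROBLEM}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GLH}{\mathcal{GL}_H(D(A)')}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{$F$-equivalence for parabolic systems, one eigenvalue at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulard and Hayat proved that a parabolic control system $(A,B)$ whose low
modes are suitably controlled is $F$-equivalent, for almost every large $\mu$,
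to the system obtained by shifting these modes by $-\mu$. We give a short and
self-contained proof of their theorem. An explicit change of variables moves a
single eigenvalue, leaves $B$ unchanged, and is inverted by a formula of the
same shape. The theorem follows by composing finitely many such maps. No pole
placement theorem, Cauchy matrix or genericity argument is needed. We also
determine the exceptional values of $\mu$ exactly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the control system
\begin{equation}\label{eq:sys}
\partial_t u(t)=Au(t)+Bw(t),
\end{equation}
in which $A$ is a parabolic operator on a Hilbert space $H$, the control $w(t)$
has finitely many components, and $B$ may be unbounded. One way of stabilizing
\eqref{eq:sys} is to conjugate the closed loop to a system whose decay is
evident.

\begin{problem}\label{pb}
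Given an exponentially stable operator $D$, find a feedback $K$ and an
isomorphism $T$ such that $T(A+BK)=DT$ and $TB=B$.
\end{problem}

Such a pair is called an $F$-equivalence. The notion goes back to Brunovsk\'y
\cite{Bru}; see \cite{Cor} for the finite-dimensional problem with the
normalization $TB=B$. For partial differential equations it was developed,
mostly with the target $D=A-\mu$ and under the name of Fredholm backstepping,
in \cite{CL14,CL15,GHXZ,HL} among other works. That target moves the whole
spectrum, and these works impose growth conditions on the eigenvalues of $A$
and on the coefficients of $B$.

Boulard and Hayat \cite{BH} removed those conditions in the parabolic case by
moving only the low frequencies. Our purpose is to give an elementary proof of
their main result, \cite[Theorem 3.2]{BH}. We obtain it in the following
sharper form (see Theorem \ref{thm:main} and Proposition \ref{prop:res}).

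\begin{thm}\label{thm:intro}
Let $A$ be a diagonal parabolic operator, let $\lambda>0$, and let $P_L$ be the
spectral projection on the eigenvalues of real part at least $-\lambda$. Assume
that $B$ satisfies the condition $(H_B)$ of Subsection \ref{sub:control}. For
$\mu>0$, there is an $F$-equivalence between $(A,B)$ and $A-\mu P_L$ if and
only if $\mu$ lies outside the explicit, locally finite set \eqref{eq:R}. In
that case there is one whose feedback depends only on $P_Lu$.
\end{thm}

The proof in \cite{BH} starts from the finite-dimensional $F$-equivalence
theorem, applied to the low frequencies. It then finds the other blocks of $T$
from a Sylvester equation and a commutation relation. Invertibility for almost
every $\mu$ comes from a continuity argument and from the polynomial dependence
of the finite-dimensional feedback on $\mu$.

A second route, more explicit, goes through Cauchy matrices. Gagnon, Hayat,
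Marx, Xiang and Zhang \cite{GHMXZ} write $T$ and $T^{-1}$ by inverting an
infinite Cauchy matrix, for the target $A-\mu$, under gap and non-resonance
conditions. Munteanu and Krstic \cite{MK} treat a Kuramoto--Sivashinsky
equation by passing to the limit in finite Cauchy systems, whose gains they
update recursively. A preprint on the linear parabolic case that uses Cauchy
matrices is reported in \cite{BH}, and a framework of Gagnon and Zhang that
uses them is described in \cite{MK}. We know these last two works only through
those accounts.

Both routes move all the relevant eigenvalues at once, and must then prove that
the resulting $T$ is invertible. We move them one after the other. For a single
eigenvalue, $T$ and $T^{-1}$ each take one line to write. Since $TB=B$ and the
new operator is again diagonal, the same step can be repeated with the same $B$.

Moving eigenvalues one at a time by rank-one feedback is an old idea. It
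appears in Brauer's theorem \cite{Bra,BCSU}, in the modal control of Simon and
Mitter \cite{SM}, and in deflation methods for partial pole assignment
\cite{Saad,YZK}. Our change of variables is also a modal version of the
classical lifting of a boundary control \cite{Fat}. What we add is the
observation that the step can be realized by an explicit isomorphism which
fixes $B$, even for $B\in (D(A)')^m$, and that this alone proves the theorem of
\cite{BH}.

Section \ref{sec:setting} fixes the notation, Section \ref{sec:main} states the
results, and Section \ref{sec:ex} contains two examples. The whole proof of the
main theorem is in Section \ref{sec:proof}, and it relies on no outside result.
Section \ref{sec:compl} proves the complementary statements. We do not revisit
the nonlinear applications or the uniqueness results of \cite{BH}.

\section{Settings and notations}\label{sec:setting}

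The framework is that of \cite[Section 2]{BH}, written in coordinates.

\subsection{Functional setting}
An operator $A$ on a Hilbert space $H$ is \emph{diagonal parabolic} when the
following hold.
\begin{itemize}
\item[(A1)] $H$ has a Riesz basis $(e_k)_{k\ge1}$ with $Ae_k=\lambda_ke_k$, and
$D(A)$ consists of the $x=\sum x_ke_k$ in $H$ with $(\lambda_kx_k)\in\ell^2$.
\item[(A2)] $\Re\lambda_k$ is non-increasing and tends to $-\infty$.
\item[(A3)] $|\Im\lambda_k|\le C|\Re\lambda_k|$ for some constant $C$ and all $k$.
\end{itemize}
As in \cite{BH}, we use the equivalent inner product that makes $(e_k)$
orthonormal, and we put $c_A=\max(0,\Re\lambda_1)$. Scalars are complex. If $H$
is real, so that the $\lambda_k$ are real, every formula below is real and $\C$
may be replaced by $\R$.

For $r\in\R$, let $D_r(A)$ be the space of series $x=\sum x_ke_k$ such that
\[
\|x\|_r^2=\sum_{k\ge1}(1+|\lambda_k|^2)^r|x_k|^2<\infty .
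\]
Thus $D_1(A)=D(A)$, $D_0(A)=H$, $D_{-1}(A)=D(A)'$, and $A\in\cL(H,D(A)')$. (For
the original inner product, $D_{-1}(A)$ is the space $D(A^*)'$.) We write
$\GLH$ for the group of bounded automorphisms of $D(A)'$ that restrict to
bounded automorphisms of $H$.

\subsection{Frequency decomposition}
Fix $\lambda>0$, and let $N$ be the number of indices $n$ with
$\Re\lambda_n\ge-\lambda$. By (A2), these are the indices $1,\dots,N$. Set
\[
P_nx=x_ne_n,\qquad P_L=P_1+\dots+P_N ,
\]
and let $m(\lambda)$ be the largest multiplicity among
$\lambda_1,\dots,\lambda_N$.

A \emph{$\lambda$-target} is a normal operator $D$ that generates a
differentiable semigroup on $H$ with $\|e^{tD}\|\le Ce^{-\lambda t}$.

\subsection{Control setting}\label{sub:control}
A family $B=(B_1,\dots,B_m)\in(D(A)')^m$ acts on $\C^m$ by $Bw=\sum w_jB_j$.
We denote by $(\varepsilon_j)$ the canonical basis of $\C^m$, and by
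$S_j=\{k:(B_j)_k\neq0\}$ the support of $B_j$. The assumption on $B$ is the
following.
\begin{itemize}
\item[$(H_B)$] The sets $S_1,\dots,S_m$ are pairwise disjoint and their union
contains $\{1,\dots,N\}$. Moreover $\lambda_n\ne\lambda_k$ whenever $n,k\le N$
are distinct elements of the same $S_j$.
\end{itemize}
For $k\in S_j$ we write $b_k=(B_j)_k$, which is nonzero.

The $F_\lambda$-admissible operators of \cite{BH} are those satisfying $(H_B)$
with $m=m(\lambda)$. Indeed, in \cite{BH} the basis is split into $m(\lambda)$
families, inside each of which the low eigenvalues are distinct, and $B_j$ is
required to be carried by the $j$-th family and to have a nonzero coefficient
on each of its low modes.

Finally, the set of \emph{resonances} is
\begin{equation}\label{eq:R}
\cR=\{\lambda_n-\lambda_k\ :\ n\le N<k,\ \text{and $n,k$ lie in the same $S_j$}\}.
\end{equation}
Since $|\lambda_k|\to\infty$, every bounded set contains only finitely many
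points of $\cR$.

\section{Main results}\label{sec:main}

\subsection{$F$-equivalence results}

\begin{defn}
Let $M,M'\in\cL(H,D(A)')$. An \emph{$F$-equivalence} between $(M,B)$ and $M'$
is a pair $(T,K)\in\GLH\times\cL(H,\C^m)$ such that
\begin{equation}\label{eq:feq}
T(M+BK)=M'T\ \text{ in }\cL(H,D(A)'),\qquad TB=B .
\end{equation}
It is \emph{parabolic} if $K=KP_L$.
\end{defn}

\begin{thm}[Parabolic $F$-equivalence]\label{thm:main}
Let $A$ be diagonal parabolic, let $\lambda>0$, and let $B\in(D(A)')^m$ satisfy
$(H_B)$. For $\mu>0$ set $D=A-\mu P_L$.
\begin{itemize}
\item[(i)] If $\mu\notin\cR$, there is a parabolic $F$-equivalence $(T,K)$
between $(A,B)$ and $D$. It is given by \eqref{eq:step} and \eqref{eq:TK}.
\item[(ii)] If $\mu\ge\lambda+c_A$, then $D$ is a $\lambda$-target.
\end{itemize}
\end{thm}

The operator $D$ is the one written $(A_L-\mu)P_L+A_HP_H$ in \cite{BH}, and
$\cR$ is countable. Hence Theorem \ref{thm:main} contains
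\cite[Theorem 3.2]{BH}, which asserts both conclusions for almost every
$\mu\ge\lambda+c_A$. No value of $\mu$ has been excluded needlessly:

\begin{prop}\label{prop:res}
In the setting of Theorem \ref{thm:main}, if $\mu\in\cR$ then there is no
$F$-equivalence between $(A,B)$ and $D$, parabolic or not.
\end{prop}

\subsection{Rapid stabilization results}
The next statement corresponds to the two alternatives of
\cite[Theorem 1.1]{BH}. Its first part also includes the regularity of $T$ that
is used in \cite{BH} to treat nonlinear equations.

\begin{cor}\label{cor}
Let $A$ be diagonal parabolic, let $\lambda>0$, and let $B\in(D_{-s}(A))^p$
with $s\in[0,1]$.
\begin{itemize}
\item[(a)] Suppose that $(B_1,\dots,B_m)$ satisfies $(H_B)$ for some $m\le p$.
Take $\mu\ge\lambda+c_A$ outside $\cR$, take $(T,K)$ from Theorem
\ref{thm:main}, and complete $K$ by $p-m$ zeros. Then $A+BK$, with domain
$T^{-1}D(A)$, generates the differentiable semigroup $T^{-1}e^{tD}T$, whose
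norm is at most $\|T\|\,\|T^{-1}\|\,e^{-\lambda t}$. Moreover $T$ is an
automorphism of $D_r(A)$ for $-1\le r\le1-s$.
\item[(b)] Suppose that $p<m(\lambda)$, and let $\nu$ be an eigenvalue of $A$
of multiplicity greater than $p$ with $\Re\nu\ge-\lambda$. For no linear
feedback $K:D(A)\to\C^p$ does an isomorphism of $H$ map the closed loop to a
system whose decay rate exceeds $-\Re\nu$. In particular no rate larger than
$\lambda$ can be reached, and $\lambda$ cannot be reached if
$\Re\nu>-\lambda$.
\end{itemize}
\end{cor}

\begin{remark}
In \cite[Theorem 1.1]{BH}, the alternative $p<m(\lambda)$ is worded without
reference to the decay rate of the target. It has to be understood as in (b).
For instance, if the eigenvalues are $-1,-1,-2,-3,\dots$ and $\lambda=p=1$,
then $m(\lambda)=2$, and yet $(T,K)=(I,0)$ maps the system to the stable
target $A$.
\end{remark}

\section{Applications and examples}\label{sec:ex}

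\subsection{Heat equation}
For $A=\partial_x^2+a$ on $(0,\pi)$, with $a\in\R$ and a Dirichlet control at
one end, we have $\lambda_k=a-k^2$, and $|b_k|$ is proportional to $k$. Thus
$B\in D(A)'$ and $(H_B)$ holds with $m=1$ for every $\lambda$. The resonances
are the integers $k^2-n^2$ with $n\le N<k$, so any non-integer
$\mu\ge\lambda+c_A$ is suitable.

\subsection{Kuramoto--Sivashinsky equation}
In the example of \cite[Section 4.2]{BH}, $A=-\partial_x^4-\partial_x^2$ on the
torus, $\lambda=20$, and the three control profiles contain only low modes.
Hence $\cR$ is empty and every $\mu\ge20$ is suitable. Two of the controls each
act on a pair of modes, say $x_1$ and $x_2$, with eigenvalues $0$ and $-12$ and
with $b_1=b_2=1$. For such a pair the two steps of Section \ref{sec:proof} are
\[
T_2x=\Big(x_1+\frac{\mu}{12}(x_1-x_2),\ x_2\Big),\qquad
T_1y=\Big(y_1,\ y_2+\frac{\mu}{12+\mu}(y_1-y_2)\Big).
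\]
The resulting feedback is
\[
Kx=-\mu x_2-\mu(T_2x)_1=-\frac{\mu(\mu+12)}{12}\,x_1+\frac{\mu(\mu-12)}{12}\,x_2 ,
\]
in agreement with the one found in \cite{BH} by solving a linear system.

\section{Main proofs}\label{sec:proof}

\subsection{Proof strategy}
This subsection only explains where the formulas come from. Consider the modes
driven by one control, $\dot x_k=d_kx_k+b_kw$, and single out one of them, $n$.
In the variables
\[
\xi=\frac{x_n}{b_n},\qquad z_k=\frac{x_k-b_k\xi}{d_k-d_n}\quad(k\ne n),
\]
the system reads $\dot\xi=d_n\xi+w$ and $\dot z_k=d_kz_k+b_k\xi$. The
eigenvalue $d_n$ now appears only in the first equation, where the feedback
$w=-\mu\xi$ turns it into $d_n-\mu$. Undoing the change of variables, with
$d_n-\mu$ in place of $d_n$, gives back the same diagonal system with one
eigenvalue moved.

\subsection{Shifting one eigenvalue}

\begin{lem}\label{lem:step}
Let $Me_k=d_ke_k$ for all $k$, with $d_k=\lambda_k$ when $k>N$. Let $n\le N$,
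let $j$ be the index with $n\in S_j$, and put $J=S_j\setminus\{n\}$. Assume that
\begin{equation}\label{eq:sep}
d_k\neq d_n\quad\text{and}\quad d_k\ne d_n-\mu\qquad\text{for all }k\in J .
\end{equation}
Writing $\xi(x)=x_n/b_n$, define
\begin{equation}\label{eq:step}
Tx=x+\mu\sum_{k\in J}\frac{x_k-b_k\xi(x)}{d_k-d_n}\,e_k,
\qquad Kx=-\mu\,\xi(x)\,\varepsilon_j .
\end{equation}
Then $(T,K)$ is an $F$-equivalence between $(M,B)$ and $M-\mu P_n$.
\end{lem}

\begin{proof}
\emph{$T$ is an isomorphism.} Set
\begin{equation}\label{eq:inv}
T'y=y-\mu\sum_{k\in J}\frac{y_k-b_k\xi(y)}{d_k-d_n+\mu}\,e_k .
\end{equation}
The denominators in \eqref{eq:step} and \eqref{eq:inv} are nonzero, and they
are equivalent to $\lambda_k$ as $k\to\infty$. Their moduli are therefore at
least $c(1+|\lambda_k|)$ for some $c>0$. The numerators in \eqref{eq:step} are
coordinates of $x-\xi(x)B_j$, which depends boundedly on $x$ in $D(A)'$, and
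likewise in \eqref{eq:inv}. So $T-I$ and $T'-I$ are bounded from $D(A)'$ to
$H$, and $T$ and $T'$ are bounded on both spaces. Each of the relations $y=Tx$
and $x=T'y$ says that $y_k=x_k$ for $k\notin J$, so that $\xi(y)=\xi(x)=:\xi$,
and that
\[
\frac{y_k-b_k\xi}{d_k-d_n+\mu}=\frac{x_k-b_k\xi}{d_k-d_n}\qquad\text{for }k\in J .
\]
Hence $T'=T^{-1}$ and $T\in\GLH$.

\emph{$T$ fixes $B$.} If $x=B_j$, then $\xi(x)=1$ and $x_k=b_k$ on $J$. If
$x=B_i$ with $i\ne j$, then $\xi(x)=0$ and $x_k=0$ on $J$. In both cases the
sum in \eqref{eq:step} vanishes.

\emph{$T$ intertwines.} Let $x\in H$ and $\xi=\xi(x)$. Since $TB=B$, we must
check that
\[
TMx-\mu\xi B_j=(M-\mu P_n)Tx .
\]
The $k$-th coordinate of each side is $d_kx_k$ if $k\notin S_j$, and
$(d_n-\mu)x_n$ if $k=n$. For $k\in J$, since $\xi(Mx)=d_n\xi$, the required
equality is the identity
\[
d_kx_k+\mu\,\frac{d_kx_k-d_nb_k\xi}{d_k-d_n}-\mu b_k\xi
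=d_k\Big(x_k+\mu\,\frac{x_k-b_k\xi}{d_k-d_n}\Big). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(i) We move the eigenvalues in the order $N,N-1,\dots,1$. Put
\[
M_n=A-\mu(P_{n+1}+\dots+P_N),
\]
so that $M_N=A$, $M_{n-1}=M_n-\mu P_n$ and $M_0=D$. For $1\le n\le N$, the
operator $M=M_n$ has $d_n=\lambda_n$, and it satisfies \eqref{eq:sep}. Indeed,
let $k\in J$.
\begin{itemize}
\item[--] If $k<n$, then $d_k=\lambda_k$. This differs from $\lambda_n$ by
$(H_B)$, and its real part exceeds that of $\lambda_n-\mu$.
\item[--] If $n<k\le N$, then $d_k=\lambda_k-\mu$. This differs from
$\lambda_n-\mu$ by $(H_B)$, and its real part is less than that of $\lambda_n$.
\item[--] If $k>N$, then $d_k=\lambda_k$. This differs from $\lambda_n-\mu$
because $\mu\notin\cR$, and its real part is less than that of $\lambda_n$.
\end{itemize}
Lemma \ref{lem:step} thus gives an $F$-equivalence $(T_n,K_n)$ between
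$(M_n,B)$ and $M_{n-1}$.

$F$-equivalences compose. If $(T,K)$ leads from $(M,B)$ to $M'$, and
$(\widehat T,\widehat K)$ from $(M',B)$ to $M''$, then $\widehat TTB=B$ and
\[
\widehat TT\big(M+B(K+\widehat KT)\big)=\widehat T(M'+B\widehat K)T=M''\widehat TT .
\]
Therefore
\begin{equation}\label{eq:TK}
T=T_1T_2\cdots T_N,\qquad K=\sum_{n=1}^NK_nT_{n+1}\cdots T_N
\end{equation}
is an $F$-equivalence between $(A,B)$ and $D$. For $k>N$, each $T_n$ maps $e_k$
to a multiple of $e_k$, and each $K_n$ annihilates $e_k$. Hence $K=KP_L$.

(ii) The operator $D$ is diagonal in an orthonormal basis, hence normal. Its
eigenvalues $d_k$ satisfy $\Re d_k\le c_A-\mu\le-\lambda$ for $k\le N$, and
$\Re d_k<-\lambda$ for $k>N$. So it generates the semigroup
$e^{tD}x=\sum e^{td_k}x_ke_k$, of norm at most $e^{-\lambda t}$. By (A3),
$\sup_k|d_ke^{td_k}|<\infty$ for $t>0$. Thus $e^{tD}H\subset D(A)$ for $t>0$,
which means that the semigroup is differentiable. \qed

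\section{Resonances and stabilization}\label{sec:compl}

\subsection{Proof of Proposition \ref{prop:res}}
We use the invariance of the Hautus test \cite{Hau} under feedback. Write
$\mu=\lambda_n-\lambda_k$ with $n\le N<k$ and $n,k\in S_j$, and put
$\nu=\lambda_k$. For $M\in\{A,D\}$, let $U(M)$ be the space of continuous
linear forms $\varphi$ on $D(A)'$ such that
\[
\varphi(M-\nu)=0\ \text{ on }H,\qquad \varphi B=0 .
\]
The first condition means that $\varphi(e_i)=0$ unless $Me_i=\nu e_i$, so
$U(M)$ has finite dimension. If $Ae_i=\nu e_i$, then $i>N$ and $De_i=\nu e_i$.
Hence $U(A)\subset U(D)$. The form $x\mapsto b_kx_n-b_nx_k$ belongs to $U(D)$.
It does not belong to $U(A)$, since it is nonzero on $e_n$ and
$\lambda_n\ne\nu$. Therefore $\dim U(D)>\dim U(A)$.

Suppose now that $(T,K)$ is an $F$-equivalence. For $\varphi\in U(D)$ we have
$\varphi TB=\varphi B=0$ and
\[
\varphi T(A-\nu)=\varphi(D-\nu)T-\varphi BK=0 .
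\]
So $\varphi\mapsto\varphi T$ injects $U(D)$ into $U(A)$, which is impossible.
\qed

\subsection{Proof of Corollary \ref{cor}}
(a) The added zeros do not change $BK$, so $A+BK=T^{-1}DT$ in $\cL(H,D(A)')$.
Since $T\in\GLH$, an element $x\in H$ satisfies $(A+BK)x\in H$ if and only if
$DTx\in H$, that is, $Tx\in D(A)$. The closed-loop operator on $H$ is thus
similar to $D$, and the claims on the semigroup follow from part (ii) of
Theorem \ref{thm:main} and its proof.

By \eqref{eq:step} and \eqref{eq:inv}, each $T_n^{\pm1}-I$ has the form
$x\mapsto Rx-\xi(x)RB_j$, where $R$ is diagonal and bounded from $D_r(A)$ to
$D_{r+1}(A)$ for every $r$. As $RB_j\in D_{1-s}(A)$, the operators
$T_n^{\pm1}$ are bounded on $D_r(A)$ for $-1\le r\le1-s$. So are $T^{\pm1}$.

(b) The eigenspace of $\nu$ has dimension greater than $p$, so it contains some
$v\neq0$ with $Kv=0$. Then $u(t)=e^{\nu t}v$ solves the closed-loop equation.
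Its image under any isomorphism of $H$ has norm $ce^{t\Re\nu}$ with $c>0$, and
cannot decay at a rate exceeding $-\Re\nu$. \qed

\end{document}
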